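# Optimal separating sets for multisymmetric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopatin and Reimers proved that the orbits of $S_n$ on $m$ copies of its permutation representation are separated by invariants that each involve at most $\lfloor n/2\rfloor+1$ of the copies. Over every field we construct an explicit multihomogeneous separating set whose members involve at most $\lfloor\log_2n\rfloor+1$ copies, and this number is best possible. For fixed $m$ the set has $O(n\log^{m-1}n)$ elements. For fixed $n$, in characteristic different from $2$, its size is asymptotically the least possible for a multihomogeneous separating set, including the leading constant. Finally, over an algebraically closed field, every separating set has at least $2mn-m-n+1$ elements. This is within $n$ of the true minimum when the characteristic does not divide $n$.

## 1. Introduction

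Let $K$ be a field, let $n,m\ge1$, and let $S_n$ act on $V=K^n$ by permuting coordinates and diagonally on $V^m$. We view a point of $V^m$ as a list of $n$ rows $z_1,\dots,z_n\in K^m$. An orbit is then a multiset of $n$ points of $K^m$, and we evaluate invariants on such multisets. A subset of $K[V^m]^{S_n}$ is *separating* if it distinguishes any two different multisets.

Let $\mathbb N=\{0,1,2,\dots\}$. For $k\in\mathbb N^m$ write $z^k$ for the corresponding monomial, with $0^0=1$, and put
$$e_t(k)=\sum_{i_1<\dots<i_t}z_{i_1}^k\cdots z_{i_t}^k .$$
This invariant is multihomogeneous of multidegree $tk$, and $e_1(k)$ is a power sum. The *support* of a multihomogeneous invariant is the set of positions where its multidegree is nonzero.

For $m\ge m_0$, the *expansion* of a set $S\subset K[V^{m_0}]^{S_n}$ to $V^m$ consists of the members of $S$ evaluated on all increasing choices of $m_0$ of the $m$ copies of $V$. Let $\sigma_K(n)$ be the least $m_0$ such that the expansion of a separating set is separating for every $m\ge m_0$. This does not depend on the separating set chosen. Throughout,
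$$d=\lfloor\log_2n\rfloor+1 .$$

### Previous results

* Lopatin and Reimers [LR] proved $\sigma_K(n)\le\lfloor n/2\rfloor+1$ for every field. In characteristic $0$ or $>n$ they obtained multihomogeneous separating sets with $\Theta(m^{\lfloor n/2\rfloor+1})$ elements for fixed $n$, and inclusion-minimal ones for $n\le4$.
* For $m=2$ in characteristic $0$, Reimers [R] found a separating set of $O(n\log n)$ power sums. For general $m$, the cheap polarizations of Draisma, Kemper and Wehlau [DKW] give $O(n^2m)$ explicit separating invariants, which are not multihomogeneous in general.
* Over $\mathbb F_2$, Kemper, Lopatin and Reimers [KLR, §4] found an inclusion-minimal separating set, which gives $\sigma_{\mathbb F_2}(n)=d$. Domokos and Miklósi [DM] constructed separating sets over all finite fields. For $m=1$ over $\mathbb F_p$ they showed that their set has the least possible size up to an additive constant.
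* Over an algebraically closed field, every representation $W$ of a finite group has a separating set of at most $2\dim W+1$ elements [D, Prop. 5.1.1]. For $V^m$ with $n\ge2$, the theorem of Dufresne and Jeffries [DJ, Thm. 3.4] gives the lower bound $(n+1)m-1$. For $n=3$ they improved this to $5m-2$ [DJ, §4].

### Results

Let $0\ne k\in\mathbb N^m$, and let $k_l$ be its last nonzero entry. Define the *weight*
$$w(k)=(k_1+1)\cdots(k_{l-1}+1)\,k_l .$$
Write $k_l=qs$, where $q$ is the largest power of $\operatorname{char}K$ dividing $k_l$, and $q=1$ in characteristic $0$. Set
$$f_k=e_q(k_1,\dots,k_{l-1},s,0,\dots,0),\qquad T_{n,m}=\{f_k: w(k)\le n\}.$$
In characteristic $0$ or $>n$, the set $T_{n,m}$ consists of the power sums $e_1(k)$ with $w(k)\le n$.

Let $D_l(x)$ be the number of $l$-tuples of positive integers with product at most $x$. It is classical that $D_l(x)\sim x(\ln x)^{l-1}/(l-1)!$ as $x\to\infty$.

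**Theorem 1.** *Let $K$ be any field.*

*(a) The set $T_{n,m}$ is separating. It has $D_1(n)+\dots+D_m(n)$ elements. Each has degree at most $n$ and support of size at most $d$.*

*(b) If $K$ is finite, the subset $T^\circ_{n,m}$ of those $f_k$ with $k_1,\dots,k_{l-1},s<|K|$ is already separating.*

*(c) We have $\sigma_K(n)=\lfloor\log_2n\rfloor+1$.*

The sets of [R] for $m=2$ and of [LR] for $n\le4$ are special cases of $T_{n,m}$. Part (c) improves the bound of [LR] for every $n\ge6$.

Let $\mu_K(n,m)$ be the least size of a separating set consisting of multihomogeneous invariants, of any form and any degree.

**Theorem 2.** *Fix $K$ and $n$.*

*(a) There are positive integers $c_1,\dots,c_d$ such that $\mu_K(n,m)=\sum_{r=1}^d c_r\binom mr$ for all $m\ge1$.*

*(b) If $n<3\cdot2^{d-2}$, then $c_d=1$. If $n\ge3\cdot2^{d-2}$ and $\operatorname{char}K\ne2$, then $c_d=d$. In both cases*
$$\lim_{m\to\infty}\frac{|T_{n,m}|}{\mu_K(n,m)}=1 .$$

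*(c) If $K$ is algebraically closed and $n\le5$, then $\mu_K(n,m)=|T_{n,m}|$ for all $m$.*

Let $\gamma_K(n,m)$ be the least size of an arbitrary separating set.

**Theorem 3.** *If $K$ is algebraically closed, then*
$$\gamma_K(n,m)\ge(2n-1)m-n+1 .$$
*If moreover $\operatorname{char}K\nmid n$, then $\gamma_K(n,m)\le(2n-1)m+1$.*

Together with the general upper bound $2mn+1$, this gives $\gamma_K(n,m)\sim2mn$ as $\min(m,n)\to\infty$, in every characteristic.

**What is new.** The main contributions are the construction in Theorem 1(a),(b), Theorem 2, and the lower bound in Theorem 3 for $n\ge4$. I have not found Theorem 1(c) stated for fields other than $\mathbb F_2$. Its combinatorial core, however, is familiar from the theory of trades and from work on relational complexity [CMS], and the parity example used for its sharpness is classical. The upper bound in Theorem 3 is an immediate consequence of [D].

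## 2. The separating set

For a multiset $P$ in $K^m$ and $J\subset\{1,\dots,m\}$, let $P_J$ be its projection to $K^J$, counted with multiplicity.

We first need a form of the known fact that monomials from a hyperbolic cross suffice for interpolation; see Sauer [S]. We include a proof valid over every field.

**Lemma 4.** *Let $r\ge0$, let $A\subset K^r$ be finite and nonempty, and let $\lambda_a\in K\setminus\{0\}$ for $a\in A$. Then there is $\kappa\in\mathbb N^r$ with*
$$\sum_{a\in A}\lambda_aa^\kappa\ne0\qquad\text{and}\qquad\prod_{j=1}^r(\kappa_j+1)\le|A| .$$
*If $K$ is finite, one can also require $\kappa_j<|K|$ for all $j$.*

*Proof.* Put $M(\alpha)=\sum_a\lambda_aa^\alpha$. Some polynomial vanishes at all points of $A$ but one, so $M$ is not identically zero. Let $\kappa$ be lexicographically least with $M(\kappa)\ne0$.

Let $B=\{\alpha\in\mathbb N^r:\alpha_j\le\kappa_j\text{ for all }j\}$. Consider the matrix with entries
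$$M(\alpha+\kappa-\beta)=\sum_{a\in A}\lambda_a\,a^\alpha a^{\kappa-\beta}\qquad(\alpha,\beta\in B).$$
It is a sum of $|A|$ matrices of rank at most one. If $\alpha<_{\rm lex}\beta$, then $\alpha+\kappa-\beta<_{\rm lex}\kappa$, so the entry is zero. The diagonal entries all equal $M(\kappa)\neq0$. Thus the matrix is invertible, and $|B|\le|A|$.

If $K$ is finite and $\kappa_j\ge|K|$, then subtracting $|K|-1$ from $\kappa_j$ does not change the function $a\mapsto a^\kappa$. This contradicts the minimality of $\kappa$. ∎

### Proof of Theorem 1(a)

The multidegree of $f_k$ is $(qk_1,\dots,qk_{l-1},k_l,0,\dots,0)$. It determines $k$, so the $f_k$ are distinct. For each $l$, the map $k\mapsto(k_1+1,\dots,k_{l-1}+1,k_l)$ shows that exactly $D_l(n)$ indices of weight at most $n$ have their last nonzero entry in position $l$. Also
$$\deg f_k\le k_l(1+k_1+\dots+k_{l-1})\le w(k).$$
If $k$ has $r$ nonzero entries, then $w(k)\ge2^{r-1}$. So $w(k)\le n$ forces $r\le d$.

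It remains to separate two different multisets $P,Q$ of $n$ points of $K^m$. As in Reimers' argument for $m=2$, we compare fibres of a projection.

**Step 1: the first difference.** Let $l$ be least such that $P$ and $Q$ have different projections to the first $l$ coordinates. For $a\in K^{l-1}$, let $P_a$ be the multiset of $l$-th coordinates of the points of $P$ that begin with $a$. Define $Q_a$ likewise. By the choice of $l$, the multisets $P_a$ and $Q_a$ have a common size $n_a$, and $P_a\ne Q_a$ for some $a$. We consider only the finitely many $a$ with $n_a>0$. Note that $\sum_an_a=n$.

For $j\ge1$ put
$$R_{a,j}(t)=\frac{\prod_{y\in P_a}(1-y^jt)}{\prod_{y\in Q_a}(1-y^jt)}\in1+tK[[t]] .$$
A multiset $Y$ of known size is determined by $\prod_{y\in Y}(1-yt)$. Hence some $R_{a,1}$ differs from $1$. Let $N$ be the least order of vanishing at $t=0$ among the series $R_{a,1}-1$. Then
$$R_{a,1}(t)=1+\lambda_at^N+O(t^{N+1})\tag{1}$$
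for all $a$, and the set $A=\{a:\lambda_a\ne0\}$ is nonempty.

For $a\in A$, the numerator of $R_{a,1}$ minus its denominator is a polynomial of degree at most $n_a$ with lowest term $\lambda_at^N$. So $n_a\ge N$, and therefore
$$N|A|\le n.\tag{2}$$

**Step 2: passing to powers.** Write $N=qs$ as in the definition of $f_k$, so that $s\ne0$ in $K$. For every $j\ge1$,
$$R_{a,j}(t^j)=\prod_\zeta R_{a,1}(\zeta t),\tag{3}$$
where $\zeta$ runs over the roots of $X^j-1$ in $\overline K$, with multiplicity. Take $j=s$. Each $\zeta$ then satisfies $\zeta^N=1$, so by (1) the right side is $1+s\lambda_at^N+O(t^{N+1})$. Hence
$$R_{a,s}(t)=1+s\lambda_at^q+O(t^{q+1}).\tag{4}$$

**Step 3: combining the fibres.** The map $x\mapsto x^q$ is injective on $K$. So the points $(a_1^q,\dots,a_{l-1}^q)$, for $a\in A$, are distinct. Lemma 4 applied to these points gives $\kappa\in\mathbb N^{l-1}$ with
$$C:=s\sum_{a\in A}\lambda_aa^{q\kappa}\ne0,\qquad\prod_j(\kappa_j+1)\le|A| .$$
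Put $k=(\kappa,N,0,\dots,0)$ and $h=(\kappa,s,0,\dots,0)$. Then $f_k=e_q(h)$, and $w(k)\le n$ by (2).

Let $E_P(t)=\prod_{z\in P}(1-z^ht)$, and define $E_Q$ likewise. By (4),
$$\frac{E_P(t)}{E_Q(t)}=\prod_aR_{a,s}(a^\kappa t)=1+Ct^q+O(t^{q+1}).$$
Since $E_Q(0)=1$, the coefficient of $t^q$ in $E_P-E_Q$ is $C$. This coefficient also equals $(-1)^q\bigl(f_k(P)-f_k(Q)\bigr)$. Thus $f_k\in T_{n,m}$ separates $P$ and $Q$. ∎

### Proof of Theorem 1(b)

In Step 3, Lemma 4 lets us take all $\kappa_j<|K|$. We show that $s<|K|$ holds automatically.

Suppose $s\ge|K|$, and put $s'=s-|K|+1$. Then $1\le s'<s$, and $y^{s'}=y^s$ for all $y\in K$. So $R_{a,s'}=R_{a,s}$. For $a\in A$, equation (4) shows that $R_{a,s'}(t^{s'})-1$ has order $qs'<N$. But (1) and (3) show that its order is at least $N$, a contradiction. ∎

### Proof of Theorem 1(c)

Call two multisets $P\ne Q$ of $n$ points of $K^r$ a *critical pair* if $P_J=Q_J$ for every proper subset $J\subset\{1,\dots,r\}$.

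Critical pairs exist for every $1\le r\le d$. Split $\{0,1\}^r$ into the vectors with an even number of ones and those with an odd number. Each class has $2^{r-1}\le n$ elements, and deleting any coordinate maps each class bijectively onto $\{0,1\}^{r-1}$. Now add $n-2^{r-1}$ copies of the origin to both classes.

The expansion of a separating set for $V^{m_0}$ distinguishes $P$ and $Q$ exactly when $P_J\ne Q_J$ for some $J$ of size $m_0$. If $m_0\ge d$, part (a) provides such a $J$ whenever $P\ne Q$. If $m_0<d$, a critical pair in $K^d$ shows that the expansion to $V^d$ is not separating. ∎

Over prime fields, the construction is nearly optimal even among inhomogeneous sets. The following extends the near-optimality result of [DM] from $m=1$ to all $m$.

**Corollary 5.** *For $K=\mathbb F_p$, the difference $|T^\circ_{n,m}|-\gamma_K(n,m)$ is bounded by a constant depending only on $p$ and $m$.*

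*Proof.* Put $b=p^m-1$. Each member of $T^\circ_{n,m}$ has the form $e_q(h)$, with $0\neq h\in\{0,\dots,p-1\}^m$ and $q\le n$ a power of $p$. So $|T^\circ_{n,m}|\le b(\log_pn+1)$.

There are $\binom{n+b}{b}\ge n^b/b!$ orbits, and $g$ invariants take at most $p^g$ tuples of values. This counting argument, taken from [KLR], gives $\gamma_K(n,m)\ge b\log_pn-\log_p(b!)$. ∎

## 3. Optimality among multihomogeneous sets

Fix $K$ and $n$. Let $c_r$ be the least number of multihomogeneous elements of $K[V^r]^{S_n}$ that together separate all critical pairs in $K^r$. Let $t_r$ be the number of $k\in\mathbb N^r$ with all entries positive and $w(k)\le n$. Deleting zero entries does not change $w(k)$, so
$$|T_{n,m}|=\sum_{r\ge1}t_r\binom mr.\tag{5}$$

A multihomogeneous invariant that separates a critical pair must have full support. Theorem 1(a) therefore gives $c_r\le t_r$. In particular $c_r=t_r=0$ for $r>d$. Since critical pairs exist for $r\le d$, we have $c_r\ge1$ in that range.

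### Proof of Theorem 2(a)

For each nonempty $J\subset\{1,\dots,m\}$, take $c_{|J|}$ multihomogeneous invariants in the copies of $V$ indexed by $J$ that separate all critical pairs in $K^J$. Given $P\ne Q$, choose $J$ minimal with $P_J\ne Q_J$. Then $(P_J,Q_J)$ is a critical pair. So the union of the chosen families is separating, and $\mu_K(n,m)\le\sum_rc_r\binom mr$.

Conversely, let $S$ be a multihomogeneous separating set, and fix a nonempty $J$. Embed a critical pair from $K^J$ into $K^m$ by setting the other coordinates to zero. A member of $S$ whose support is not contained in $J$ vanishes on both multisets. A member whose support is a proper subset of $J$ takes the same value on both. Hence the members with support exactly $J$ separate all critical pairs in $K^J$, and there are at least $c_{|J|}$ of them. Summing over $J$ gives the reverse inequality. ∎

### Proof of Theorem 2(b)

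We first compute $t_d$. Suppose $k\in\mathbb N^d$ has positive entries and $w(k)\le n<2^d$. The vector $(1,\dots,1)$ has weight $2^{d-1}$. It follows that $k_d=1$, that all other entries are at most $2$, and that at most one of them equals $2$. The $d-1$ such vectors with an entry $2$ have weight $3\cdot2^{d-2}$. Hence
$$t_d=\begin{cases}1&\text{if }n<3\cdot2^{d-2},\\ d&\text{if }n\ge3\cdot2^{d-2}.\end{cases}$$
By (5) and part (a), it suffices to prove $c_d=t_d$. In the first case this follows from $1\le c_d\le t_d$.

Now assume $n\ge3\cdot2^{d-2}$ and $\operatorname{char}K\ne2$. Then $d\ge2$. Let $S$ be a set of multihomogeneous invariants that separates all critical pairs in $K^d$. We show that its multidegrees have at least $d$ different parity patterns.

The group $\{\pm1\}^d$ acts on $K^d$ by coordinatewise multiplication. Let $H$ be a subgroup and $\chi:H\to\{\pm1\}$ a nontrivial character. Suppose that
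$$hP=P\ \text{ if }\chi(h)=1,\qquad hP=Q\ \text{ if }\chi(h)=-1.\tag{6}$$
An invariant $f$ of multidegree $u$ satisfies $f(hP)=h^uf(P)$. If $f(P)\ne f(Q)$, this forces $f(P)\ne0$, and then
$$h^u=\chi(h)\quad\text{for all }h\in H.\tag{7}$$
We apply this to two kinds of critical pairs. In both, we pad the multisets to size $n$ with copies of the origin, which preserves criticality and (6).

*First kind.* Let $P$ and $Q$ consist of the vectors in $\{\pm1\}^d$ with coordinate product $1$ and $-1$, respectively. This is a critical pair. It satisfies (6) with $H=\{\pm1\}^d$ and $\chi(h)=h_1\cdots h_d$. By (7), some member of $S$ has a multidegree with all entries odd.

*Second kind.* Let $B=\{(1,0),(0,1),(-1,-1)\}\subset K^2$. The sets $B$ and $-B$ are disjoint. Both coordinate projections of each of them equal $\{0,1,-1\}$. Consider the points
$$(\eta b,\varepsilon_3,\dots,\varepsilon_d)\in K^d\qquad\bigl(b\in B,\ \ \eta,\varepsilon_3,\dots,\varepsilon_d\in\{\pm1\}\bigr).$$
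Let $P$ consist of those with $\eta\varepsilon_3\cdots\varepsilon_d=1$, and let $Q$ consist of the others. These are disjoint sets of size $3\cdot2^{d-2}\le n$.

Deleting coordinate $1$ or $2$ maps each of them bijectively onto $\{0,\pm1\}\times\{\pm1\}^{d-2}$. Deleting a coordinate $j\ge3$ also gives equal multisets, because changing the sign of $\varepsilon_j$ interchanges $P$ and $Q$. So the pair is critical.

It satisfies (6) with $H=\{h:h_1=h_2\}$ and $\chi(h)=h_1h_3\cdots h_d$. By (7), some member of $S$ has a multidegree $u$ for which $u_1+u_2,u_3,\dots,u_d$ are all odd. This $u$ has exactly one even entry, in position $1$ or $2$.

Let $I$ be the set of positions that occur as the only even entry of the multidegree of some member of $S$. The second construction applies to any two positions in place of $1,2$. Hence $I$ meets every two-element subset of $\{1,\dots,d\}$, so $|I|\ge d-1$. Together with the all-odd multidegree, this gives $|S|\ge d$. ∎

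The hypothesis on the characteristic cannot be dropped. Over $\mathbb F_2$, Theorem 1(b) gives $c_d=1$ for every $n$.

### Proof of Theorem 2(c)

We must show $c_r\ge t_r$ for all $r$. The nonzero $t_r$ are as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $(t_1,\dots,t_d)$ | $(1)$ | $(2,1)$ | $(3,2)$ | $(4,4,1)$ | $(5,5,1)$ |

We already know $c_3\ge1$ for $n\ge4$. For the other cases we use Krull's height theorem: every irreducible component of the zero set of $c$ polynomials has codimension at most $c$.

For $r=1$, every pair of distinct multisets is critical. So the equations $f(x)=f(0)$, for $f$ in a family separating these pairs, define the origin of $K^n$. Hence $c_1\ge n=t_1$.

For $r=2$, choose $n$ distinct points $(x_i^0,y_i^0)\in K^2$. Suppose they have $a$ different first coordinates and $b$ different second coordinates. Choose $\alpha,\beta\in S_n$ whose cycles are the level sets of $i\mapsto x_i^0$ and $i\mapsto y_i^0$, respectively. For $(x,y)\in K^{2n}$, the multisets
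$$P(x,y)=\{(x_i,y_i)\}_{i=1}^n,\qquad Q(x,y)=\{(x_{\alpha(i)},y_{\beta(i)})\}_{i=1}^n$$
are either equal or a critical pair. So the set $Z=\{(x,y):P(x,y)=Q(x,y)\}$ is defined by $c_2$ polynomial equations.

On the other hand, $Z$ is the union over $g\in S_n$ of the linear subspaces
$$L_g=\{(x,y):x_{\alpha(i)}=x_{g(i)}\text{ and }y_{\beta(i)}=y_{g(i)}\text{ for all }i\}.$$
The point $(x^0,y^0)$ lies on $L_{\rm id}$. It lies on no other $L_g$, because the $n$ chosen points are distinct. So $L_{\rm id}$ is an irreducible component of $Z$. Its dimension is $a+b$, and therefore $c_2\ge2n-a-b$.

For $n=2,3,4,5$ we can take $(a,b)=(1,2),(2,2),(2,2),(2,3)$, respectively. This gives $c_2\ge1,2,4,5$, as required. ∎

### Fixed $m$ and large $n$

In characteristic $0$, the exponents of $T_{n,m}$ together with $0$ form a *lower set*, that is, a subset of $\mathbb N^m$ closed under decreasing coordinates. Within this class the order $n\log^{m-1}n$ is optimal.

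**Proposition 6.** *Let $K$ be algebraically closed of characteristic $0$. If $L\subset\mathbb N^m$ is a lower set and $\{e_1(h):h\in L\}$ is separating, then $|L|\ge D_m(n/2^{m-1})$.*

*Proof.* Let $k_1,\dots,k_m\ge1$ satisfy $2^{m-1}k_1\cdots k_m\le n$. It suffices to show that $k\in L$. Writing $\delta_x$ for the unit mass at $x$, consider the signed multiset
$$\bigotimes_{j=1}^m\Bigl(\sum_{\zeta^{k_j}=1}\delta_\zeta-k_j\delta_0\Bigr).$$
Its positive and negative parts each have size $2^{m-1}k_1\cdots k_m$. Pad them with copies of the origin to get multisets $P\ne Q$ of size $n$. Then
$$e_1(h)(P)-e_1(h)(Q)=\prod_{j=1}^m\Bigl(\sum_{\zeta^{k_j}=1}\zeta^{h_j}-k_j0^{h_j}\Bigr).$$
This vanishes unless each $h_j$ is a positive multiple of $k_j$. So $L$ contains such an $h$, and hence contains $k$. ∎

## 4. Arbitrary separating sets

In this section $K$ is algebraically closed. Following Dufresne and Jeffries [DJ], we use local cohomology with support in the graph of the action. They obtained their bound for $n=3$ by computing the homology of an intersection poset. We compute the cohomological dimension for all $n$ by a direct induction.

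Let $R=K[V^m\times V^m]$. For a nonempty closed set $Z\subset V^m\times V^m$, write $H^i_Z=H^i_{I(Z)}(R)$ and $\operatorname{cd}Z=\max\{i:H^i_Z\ne0\}$. We use three standard facts; see [I].

1. If $Z$ is the zero set of $c$ polynomials, then $\operatorname{cd}Z\le c$.
2. If $Z$ is a linear subspace, then $\operatorname{cd}Z=\operatorname{codim}Z$.
3. There is an exact Mayer–Vietoris sequence
$$H^i_Y\oplus H^i_Z\to H^i_{Y\cup Z}\to H^{i+1}_{Y\cap Z}\to H^{i+1}_Y\oplus H^{i+1}_Z .$$

**Lemma 7.** *Suppose $\operatorname{cd}Y\le c$, $\operatorname{cd}Z\le c$ and $\operatorname{cd}(Y\cap Z)\le c+1$. Then $\operatorname{cd}(Y\cup Z)\le c$, with equality if $\operatorname{cd}(Y\cap Z)=c+1$.*

*Proof.* For $i>c$, both neighbours of $H^i_{Y\cup Z}$ in the sequence vanish. For $i=c$, the map $H^c_{Y\cup Z}\to H^{c+1}_{Y\cap Z}$ is surjective. ∎

The *rank* of a set of linear hyperplanes in a vector space is the codimension of their intersection in that space.

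**Lemma 8.** *Let $W$ be a vector space, and suppose $W^m$ is embedded linearly in $V^m\times V^m$ with codimension $e$. Let $\mathcal A$ be a nonempty finite set of linear hyperplanes of $W$, of rank $r$. Then*
$$\operatorname{cd}\bigcup_{F\in\mathcal A}F^m=e+(m-1)r+1 .$$

*Proof.* We use induction on $|\mathcal A|$, for all $W$ simultaneously. If $|\mathcal A|=1$, both sides equal $e+m$.

Otherwise put $c=e+(m-1)r+1$ and fix $F\in\mathcal A$. Let $Z=F^m$, and let $Y$ be the union of the spaces $G^m$ for $G\in\mathcal A\setminus\{F\}$. Then $\operatorname{cd}Z=e+m\le c$. Also $\operatorname{cd}Y\le c$ by induction, since $\mathcal A\setminus\{F\}$ has rank at most $r$.

The intersection $Y\cap Z$ is the union of the spaces $(G\cap F)^m$. The spaces $G\cap F$ form a nonempty set of fewer than $|\mathcal A|$ hyperplanes of $F$, of rank $r-1$. By induction,
$$\operatorname{cd}(Y\cap Z)=(e+m)+(m-1)(r-1)+1=c+1 .$$
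Lemma 7 now gives $\operatorname{cd}(Y\cup Z)=c$. ∎

### Proof of Theorem 3

Write $v\in V^m$ as a list of rows $v_1,\dots,v_n$, with the action given by $(gv)_{g(i)}=v_i$. Put
$$\Gamma_g=\{(v,gv):v\in V^m\},\qquad\Gamma=\bigcup_{g\in S_n}\Gamma_g .$$
If $S$ is separating, then $\Gamma$ is the zero set of the polynomials $f(v)-f(v')$ for $f\in S$. So $|S|\ge\operatorname{cd}\Gamma$. We prove that
$$\operatorname{cd}\Gamma=c:=mn+(m-1)(n-1)=(2n-1)m-n+1 .$$

Each $\Gamma_g$ is a linear subspace of codimension $mn\le c$. This settles the case $n=1$, so let $n\ge2$.

Order $S_n$ lexicographically by $(g(1),\dots,g(n))$. Let $F_{ij}\subset V$ be the hyperplane $x_i=x_j$. Identify $\Gamma_g$ with $V^m$ by the first projection. We claim that, for $g\ne{\rm id}$,
$$\Gamma_g\cap\bigcup_{h<g}\Gamma_h=\bigcup_{i<j,\ g(i)>g(j)}F_{ij}^m.\tag{8}$$

Suppose $i<j$, $g(i)>g(j)$ and $v_i=v_j$. Then $h=g\circ(i\,j)$ satisfies $h<g$ and $hv=gv$. This proves the inclusion $\supset$.

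Conversely, suppose $h<g$ and $hv=gv$. Then $\tau=g^{-1}h$ fixes $v$. Let $i$ be the first index with $h(i)\ne g(i)$, and put $j=\tau(i)$. Since $\tau$ fixes $1,\dots,i-1$ and moves $i$, we have $j>i$. Moreover $g(j)=h(i)<g(i)$ and $v_i=v_j$. This proves (8).

The hyperplanes on the right of (8) form a nonempty set. They all contain $(1,\dots,1)$, so this set has rank at most $n-1$. By Lemma 8 with $e=mn$, the set (8) has cohomological dimension at most $c+1$. For the last permutation, $g(i)=n+1-i$, all the $F_{ij}$ occur. The rank is then $n-1$, and the cohomological dimension is exactly $c+1$.

Now add the subspaces $\Gamma_g$ one at a time, in increasing order. By Lemma 7, every partial union has cohomological dimension at most $c$, and the last one has cohomological dimension exactly $c$. This proves the lower bound.

For the upper bound, assume $\operatorname{char}K\nmid n$. Then $V=U\oplus K(1,\dots,1)$, where $U$ is the subspace of vectors with coordinate sum zero. So $V^m\cong U^m\oplus K^m$, with trivial action on the second summand. By [D, Prop. 5.1.1], the representation $U^m$ has a separating set of at most $2(n-1)m+1$ elements. Adding the $m$ coordinates of the second summand gives a separating set for $V^m$ of at most $(2n-1)m+1$ elements. ∎

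## 5. Remaining questions

We have not determined the exact value of $\gamma_K(n,m)$ within the interval of Theorem 3. The coefficients $c_r$ with $r<d$ remain undetermined in general, as does $c_d$ for general fields of characteristic $2$ when $n\ge3\cdot2^{d-2}$. In particular, we do not claim that $T_{n,m}$ is inclusion-minimal for $n\ge6$.
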